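# Fragmentation of a developing singular fluctuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that $M$ independent urns, relaxing towards a power-law occupation distribution, hold at time $t$ a density of particles above the condensation threshold. The result is rigorous, has vanishing relative error, and holds however $M$ and $t$ tend to infinity, for a class of kinetic rules with any dynamical exponent $z>1$. The fluctuation is carried by a single urn only after a time of order $M^z/\ln M$. Earlier it is divided among droplets, whose number and size we compute, and the single condensate is reached through a cascade of first-order transitions. We also obtain the law by which the rate function flattens, and a giant response of purely kinetic origin.

## I. Introduction

A large deviation of a sum of many variables is usually produced by a small change in all of them, and its probability decays exponentially with their number [1]. In some systems, beyond a critical value of the sum, one variable takes the whole excess. The probability distribution then has a singular point. This phenomenon, the condensation of fluctuations, is reviewed by Corberi and Sarracino [2].

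The simplest example is a set of $M$ urns whose occupations are drawn from $p(n)\propto(n+1)^{-k}$, with $k>2$. If the total number of particles $N$ exceeds its mean by an extensive amount $X$, one urn holds this amount and the probability is $Mp(X)$ [3,4]. The stationary problem is understood in great detail [5,6].

Much less is known about how such a fluctuation forms. Corberi [7] let the urns exchange single particles with a reservoir. Using a scaling ansatz and a numerical solution of the master equation, he found that the stationary probability is attained only for $X$ below a slowly growing front $\nu(t)$. He also found that a saddle point exists beyond the front, and that the limits of large $M$ and large $t$ do not commute. The slowness was ascribed to the need to fill a single urn, and the region beyond the front was interpreted as uncondensed [2,7]. Related questions were later studied in the Gaussian model [8].

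In this paper we solve the problem on all large time scales. The region beyond the front turns out to be condensed too, but in general on many urns, and it contains infinitely many further singularities.

Two ingredients have precedents. The scaling function of a single urn is known [7,9,10], and local limit theorems for related random walks were proved in [11]. We prove it with a relative error bound far into its tail, which is where the droplets lie. It is also known that a cutoff can split a condensate. Schwarzkopf, Evans and Mukamel [12] studied stationary zero-range processes with a size-dependent cutoff. For a soft cutoff, corresponding in our notation to $\nu\propto M^{1-1/z}$, their grand-canonical analysis gives many condensates of size of order $\nu(\ln M)^{1/z}$. This order of magnitude, and the balance that fixes it, are theirs. For a sharp cutoff the number of condensates is the smallest that can hold the excess [12,13]. To our knowledge, the time-dependent probability, the cascade and the kinetic response derived here are new.

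Section II defines the model, and Sec. III gives the physical picture and states the result. The proof is in Sec. IV. Section V draws some consequences, and Sec. VI concludes.

## II. The evolving urn model: generalities

Each urn, independently of the others, gains a particle at rate $w^+(n)$ and loses one at rate $w^-(n)$. The rates are positive, except for $w^-(0)=0$, and satisfy

$$
\begin{aligned}
w^+(n)+w^-(n)&=2n^{2-z}\,[1+O(1/n)],\\
w^+(n)-w^-(n)&=-(k+z-2)\,n^{1-z}\,[1+O(1/n)],
\end{aligned}\tag{1}
$$

with $k>2$ and $z>1$. Detailed balance gives a stationary law $p(n)=An^{-k}[1+O(1/n)]$, whose mean is the critical density $\rho_c$.

For example, $w^+(n)=(n+2)^{-k}(n+1)^{k+2-z}$ and $w^-(n)=n^{2-z}$ give $p(n)=(n+1)^{-k}/\zeta(k)$. The model of [2,7] is the case $z=k+2$. Metropolis rates obey Eq. (1) with $z=2$.

We write $q(n)=p(n,t)$ for the law of an urn at time $t$, and $P(N,M,t)$ for the law of the total. The front is at

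$$\nu=(z^2t)^{1/z}.$$

The urns start independently, from a common law that is cut off well below the front:

$$p(n,0)\le C_0\,p(n)\,e^{-n/\nu_0},\qquad \nu_0\le\nu^{1-\epsilon_0},\tag{2}$$

where $C_0,\epsilon_0>0$ are fixed. Any fixed law of bounded support qualifies.

The initial law of [7] is also allowed. It is $p(n)P_{st}(N_0-n,M-1)/P_{st}(N_0,M)$, where $P_{st}$ is the stationary law of the total and $N_0=\lfloor M\rho_c\rfloor$. Let $a_M$ be $M^{1/2}$, $(M\ln M)^{1/2}$ or $M^{1/(k-1)}$ for $k>3$, $k=3$ or $k<3$, respectively. By Gnedenko's local limit theorem [14], both $P_{st}(N_0,M)$ and the largest point probability for half of the urns are of order $1/a_M$. In the numerator, one of the two halves must fall short of its mean by at least $n/2-O(1)$. This has probability $O(e^{-n/2a_M})$, because $\langle e^{-(n-\rho_c)/a_M}\rangle=1+O(1/M)$. Hence Eq. (2) holds as soon as $\nu^{1-\epsilon_0}\ge2a_M$.

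We set

$$\rho=N/M,\qquad \delta=\rho-\rho_c,\qquad X=M\delta .$$

Throughout, $M\to\infty$ and $t\to\infty$ at an arbitrary relative speed, with $\delta$ in a compact subset of $(0,\infty)$. The symbol $\simeq$ means that the ratio of the two sides tends to one, uniformly. The letters $c,C$ denote positive constants, independent of $M$, $N$ and $t$, which may change from line to line.

## III. The three stages of a condensed fluctuation

### A. Physical picture

Define

$$
y_x=(x/\nu)^z,\qquad a=1+\frac{k-1}{z},\qquad
\Phi(y)=\frac1{\Gamma(a)}\int_y^\infty u^{a-1}e^{-u}\,du .
$$

We shall see that an urn holds a large number $x$ of particles with probability close to

$$f(x)=Ax^{-k}\,\Phi(y_x).\tag{3}$$

Suppose that $j$ urns share the excess equally. Each must be lifted out of the bulk, which costs about $(k-2)\ln\nu$ in the logarithm of the probability, after counting the ways of choosing it. Each must also overtake the front, which costs about $(X/j\nu)^z$. The first cost favors few urns, while for $z>1$ the second favors many.

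To express the optimum precisely, let $Y$ be the largest root of

$$
\frac{A\nu^{1-k}}{\Gamma(a)}\sqrt{\frac{2\pi}{z(z-1)Y}}\;e^{(z-1)Y}=\frac{\delta}{\nu Y^{1/z}},\tag{4}
$$

so that $Y\simeq\frac{k-2}{z-1}\ln\nu$. The preferred size and number of droplets are

$$\ell=\nu Y^{1/z},\qquad J=X/\ell .\tag{5}$$

We call an urn a *droplet* if it holds more than $b=\min(M,\nu)^{1-\eta}$ particles, where $\eta>0$ is any sufficiently small constant. The other urns form the *fluid*.

### B. Main result

The following three cases cover all possibilities. Statements about droplets are conditional on the total $N$ and hold with probability tending to one.

**i) Single condensate.** If $y_X\le\frac12(k-2)\ln M$, then

$$P(N,M,t)\simeq MAX^{-k}\,\Phi(y_X).\tag{6}$$

There is one droplet, of size $\simeq X$.

**ii) Few droplets.** If $y_X>\frac12(k-2)\ln M$ and $J\le Y^{5/4}$, then, for any sufficiently large constant $K_0$,

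$$P(N,M,t)\simeq\sum_{J/K_0\le j\le K_0J}W_j .\tag{7}$$

Here, with $r=j/J$,

$$
W_j=\frac1\ell\sqrt{\frac{z(z-1)Y}{2\pi j}}\;\frac{J^j}{j!}\;r^{1+z(j-1)/2}
\exp\left[-JY\psi(r)+\frac{Bjr^z}{Y}\right],\tag{8}
$$

$$
\psi(r)=(z-1)r+r^{1-z},\qquad B=\frac{k-1}{z}+\frac{2+7z-z^2}{24z(z-1)} .
$$

The number of droplets has the law $W_j/\sum_iW_i$, up to an error that vanishes in total variation. When there are $j$ droplets, all have size $\simeq X/j$.

**iii) Droplet gas.** If $J>Y^{5/4}$, then

$$P(N,M,t)\simeq\frac{e^{-MI_t(\rho)}}{\sqrt{2\pi X\ell}} .\tag{9}$$

The exact rate function $I_t(\rho)=\sup_\lambda[\lambda\rho-\ln\sum_nq(n)e^{\lambda n}]$ appearing here has the expansion

$$I_t(\rho)=\frac{\delta}{\ell}\left[zY-1+O(1/Y)\right].\tag{10}$$

The number of droplets is $\simeq J$, and all but a vanishing fraction of them have size $\simeq\ell$.

The boundaries between the cases are chosen for convenience. The actual transitions are located in Sec. V. To leading order, Eq. (10) reads

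$$
I_t(\rho)\simeq\frac{z\,(\rho-\rho_c)}{\nu}\left(\frac{k-2}{z-1}\ln\nu\right)^{1-1/z}.\tag{11}
$$

The flat branch of the stationary rate function is therefore approached through straight lines of decreasing slope. For the case $k=3$, $z=5$ illustrated in [2], the slope decays as $t^{-1/5}(\ln t)^{4/5}$. In this stage the cost $-\ln P$ is about $zJY$, whereas a single condensate would cost the much larger amount $y_X=J^zY$.

## IV. Mathematical mechanism

The proof proceeds from one urn to one droplet, and then to the whole system. Its tools (comparison functions, coupling, truncation and exponential tilting) are standard.

We shall often use the identity

$$
\Phi(y)=\frac{y^{a-1}e^{-y}}{\Gamma(a)}R(y),\qquad
R(y)=\int_0^\infty\Big(1+\frac uy\Big)^{a-1}e^{-u}du .\tag{12}
$$

It implies $|(\ln\Phi)'|=1/R\le1$ and $1\le e^y\Phi(y)\le C(1+y)^{a-1}$. For large $y$, one has $R=1+(a-1)/y+O(y^{-2})$ and $R'=O(y^{-2})$.

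### A. A single urn

We show that, for some $\kappa>0$,

$$q(n)=p(n)\,\Phi(y_n)\,[1+O(\nu^{-\kappa})]\qquad(n\le\nu^{1+\kappa}),\tag{13}$$

$$q(n)\le\exp(-\nu^{c}\,n/\nu)\qquad(n>\nu^{1+\kappa}).\tag{14}$$

Let $\mathcal L$ be the generator,

$$\mathcal LF(n)=w^+(n)[F(n+1)-F(n)]+w^-(n)[F(n-1)-F(n)],$$

and let $\mathsf P_n,\mathsf E_n$ refer to an urn $n(t)$ started from $n$. By detailed balance, $u(n,t)=p(n,t)/p(n)$ equals $\mathsf E_n\,u(n(t),0)$. In particular $u\le C_0$.

*Far tail.* For $1\le\theta\le n$ and $m\in(n/2,2n)$, Eq. (1) gives

$$\mathcal Le^{\pm\theta m/n}\le C\theta^2n^{-z}e^{\pm\theta m/n}.$$

Stopping the two associated supermartingales, the probability of leaving this interval by time $t$ is at most $2\exp(-\theta/2+C\theta^2/y_n)$. For large $y_n$ we take $\theta=\min(cy_n,n)$ and obtain

$$\mathsf P_n[\text{exit from }(n/2,2n)\text{ by time }t]\le2e^{-c\min(y_n,n)} .\tag{15}$$

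Thus $u(n,t)\le Ce^{-c\min(y_n,n)}+C_0e^{-n/2\nu_0}$. Since $z>1$, this proves Eq. (14) for any fixed $\kappa>0$.

*Hitting times.* Fix a small $\epsilon>0$ and set

$$
h=\lceil\nu^{1-2\epsilon/z}\rceil,\quad H=\lceil\nu^{1+\epsilon/z}\rceil,\quad
t_+=t\nu^{-\epsilon},\quad t_-=t\nu^{-3\epsilon}.
$$

Let $T_m$ be the hitting time of $m$. The function $F(n,t')=\mathsf P_n(T_h\le t')$ solves $\partial_{t'}F=\mathcal LF$ for $n>h$. We compare it with $U(x,t')=\Phi(y)$, where $y=x^z/(z^2t')$, which solves

$$\partial_{t'}U=x^{2-z}U''-(k+z-2)x^{1-z}U' .$$

Explicitly, $\partial_{t'}U=y^ae^{-y}/[t'\Gamma(a)]>0$ and $U'=-(zt'/x)\,\partial_{t'}U$. Moreover $|U''|\le C|U'|(1+y)/x$ and $|U'''|\le C|U'|(1+y)^2/x^2$. For large $x$ and $y\le x$, Taylor's formula and Eq. (1) then give

$$|\mathcal LU-\partial_{t'}U|\le C\,\frac{(1+y)^2}{xy}\,\partial_{t'}U .\tag{16}$$

For $h\le x\le H$ and $t_-\le t'\le2t$ we have $c\nu^{-2\epsilon}\le y\le C\nu^{4\epsilon}$. If $\epsilon$ is small, the coefficient in Eq. (16) is therefore below $\nu^{-\epsilon}$. It follows that

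$$U_\pm(n,t')=U\big(n,\;t_\pm+(1\pm\nu^{-\epsilon})t'\big)$$

satisfy $\pm(\partial_{t'}-\mathcal L)U_\pm\ge0$. We claim that, for $h\le n\le H$ and $0\le t'\le t$,

$$U_--e^{-c\nu^\epsilon}\le F\le(1+C\nu^{-\epsilon})\,U_++e^{-c\nu^\epsilon}.\tag{17}$$

By the maximum principle it suffices to check the three boundaries:

- At $t'=0$ and $n>h$, one has $F=0$ and $U_-\le\Phi(\nu^\epsilon)$.
- At $n=h$, one has $F=1$, $U_-\le1$ and $U_+\ge1-C\nu^{-\epsilon}$.
- At $n=H$, one has $U_-\le\Phi(\nu^\epsilon/2)$, and $F\le2e^{-c\nu^\epsilon}$ by Eq. (15).

Now choose $\kappa=\epsilon/(z+1)$. For $h\le n\le\nu^{1+\kappa}$ we have $y_n\le\nu^{\epsilon-\kappa}$. Equation (17) and the bound $|(\ln\Phi)'|\le1$ yield

$$F(n,t')=\Phi(y_n)[1+O(\nu^{-\kappa})],\qquad t-t_+\le t'\le t.\tag{18}$$

*Equilibration below $h$.* The mean emptying time is

$$\mathsf E_hT_0=\sum_{i=1}^h\frac{\sum_{n\ge i}p(n)}{p(i)w^-(i)}\le Ch^z .$$

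Run an urn from $m\le h$ together with an independent stationary one. They must have met by the time the fuller one has emptied. Coupling them at their meeting gives, for $t'\ge t_+$,

$$|u(m,t')-1|\le C\,(h^{1-k}+h^z/t_+)=O(\nu^{-\epsilon}).\tag{19}$$

This proves Eq. (13) for $n\le h$. For $n>h$, the strong Markov property gives

$$u(n,t)=\mathsf E_n[u(h,t-T_h);\,T_h\le t]+O(e^{-h/\nu_0}).$$

By Eqs. (18) and (19), the event $T_h\le t-t_+$ contributes $\Phi(y_n)[1+O(\nu^{-\kappa})]$. The event $t-t_+<T_h\le t$ contributes $O(\nu^{-\kappa})\Phi(y_n)$. The last term is negligible, since $h/\nu_0\ge\nu^\epsilon$ for small $\epsilon$. Equation (13) follows.

Together with $b\le\nu^{1-\eta}$ and $q\le C_0p$, it implies

$$q(n)\le Cb^{-k}e^{-y_n}\qquad(b<n\le\nu^{1+\kappa}),\tag{20}$$

$$\bar q\equiv\sum_{n>b}q(n)\le Cb^{1-k},\qquad\sum_{n\le b}nq(n)=\rho_c+O(b^{-c}).\tag{21}$$

We always take $4k\eta<k-2$, so that $(1-\eta)(k-1)>1$.

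### B. A single droplet

Let $b=\nu^{1-\eta}$, as in cases ii) and iii). Consider a size $x$ such that $y=y_x$ lies between $K^{-1}\ln\nu$ and $K\ln\nu$, where $K$ is fixed and $\eta$ is small in terms of $K$. Put

$$\beta=[z(z-1)y]^{-1/2},\qquad s=\beta x,\qquad \xi=\frac{n-x}{s},\qquad v=\frac{n-x}{x}=\beta\xi .$$

For $\lambda=(zy+1+\gamma)/x$ with $|\gamma|\le z$, define

$$g(n)=q(n)\,e^{\lambda(n-x)}/f(x)\quad(n>b),\qquad g(n)=0\quad(n\le b).$$

For $|v|\le1/2$, Eqs. (12) and (13) give

$$
\begin{aligned}
\ln g&=-y[(1+v)^z-1-zv]+(1+\gamma)v-\ln(1+v)+O(|v|/y+\nu^{-c})\\
&=-\frac{\xi^2}2+\beta\Big[\gamma\xi-\frac{z-2}6\xi^3\Big]
+\beta^2\Big[\frac{\xi^2}2-\frac{(z-2)(z-3)}{24}\xi^4\Big]+O\big(\beta^3(1+|\xi|^5)\big).
\end{aligned}\tag{22}
$$

We also have the global bound

$$g(n)\le Ce^{-|\xi|}.\tag{23}$$

To see this, note that $(1+v)^z-1-zv\ge c\min(v^2,|v|)$ by convexity. For $|v|\le1/2$, the first line of Eq. (22) then gives $g\le Ce^{-c\xi^2}$. For $|v|>1/2$ and $n\le\nu^{1+\kappa}$, Eq. (20) and $f(x)\ge Ax^{-k}e^{-y}$ give $g\le\nu^{2k\eta}e^{-cy|v|}$, with $c$ independent of $\eta$. Half of this exponent absorbs $\nu^{2k\eta}$ when $\eta$ is small, and the other half exceeds $|\xi|$. For larger $n$, Eq. (14) suffices, because $\lambda$ and $1/s$ are $O(\nu^{-1}\ln\nu)$ and $1/f(x)\le\nu^C$.

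By Eq. (23), the moments of $g$ can be computed by exponentiating Eq. (22) on $|\xi|\le y^{1/10}$ and discarding the rest. Replacing sums by Gaussian integrals causes an error $O(1/s)$. The term of order $\beta^2$ is even in $\xi$, so the mean of $\xi$ is

$$\beta\,[\gamma-(z-2)/2]+O(\beta^3).$$

Hence there is $\gamma=(z-2)/2+O(\beta^2)$ for which the law $\mu_x=g/\sum g$ has mean exactly $x$. The corresponding tilt $\lambda(x)$ is continuous and increasing, being the inverse of the tilted mean, and

$$x\,\lambda(x)=zy+z/2+O(1/y).\tag{24}$$

At this value of $\gamma$, the coefficient of $\beta^2$ in $\sum g/(\sqrt{2\pi}s)$ is

$$\frac12-\frac{(z-2)(z-3)}8+\frac{(z-2)^2}{12}=\frac{2+7z-z^2}{24}.$$

Using Eqs. (4) and (12), we obtain the weight of a droplet:

$$
Z(x)\equiv\sum_{n>b}q(n)e^{\lambda(n-x)}
=\frac\delta\ell\sqrt{\frac Yy}\;e^{-(z-1)Y-y}\left[1+\frac By+O(y^{-3/2})\right].\tag{25}
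$$

We next need the convolutions of $\mu_x$. Let $S$ be a sum of $j$ independent copies of an integer variable with variance $m_2$, third absolute central moment $m_3$ and characteristic function $\phi$. Put $L=m_3/(m_2^{3/2}\sqrt j)$. Esseen's lemma ([15], Chap. V, Lemma 1) states that the characteristic function of the standardized sum differs from $e^{-\omega^2/2}$ by at most $16L|\omega|^3e^{-\omega^2/3}$ for $|\omega|\le1/(4L)$. Fourier inversion then gives

$$
\sup_m\left|\sqrt{2\pi jm_2}\;\mathrm{Prob}(S=m)-e^{-\frac{(m-\langle S\rangle)^2}{2jm_2}}\right|
\le CL+C\sqrt{jm_2}\int_{m_2/4m_3}^{\pi}|\phi(\omega)|^j\,d\omega .\tag{26}
$$

For $\mu_x$ we have $m_2\simeq s^2$ and $m_3=O(s^3)$. Moreover, $\mu_x$ dominates a fixed multiple of the uniform law on $|n-x|\le s$. Its characteristic function therefore obeys

$$1-|\hat\mu_x(\omega)|\ge c\min(s^2\omega^2,1),\qquad|\omega|\le\pi .\tag{27}$$

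Parseval's identity gives $\int|\hat\mu_x|^2\le C/s$. The right side of Eq. (26) is thus at most $C/\sqrt j+C\sqrt j\,e^{-cj}$ for $j\ge2$, which is small for large $j$. For bounded $j$, the Gaussian limit follows from Eqs. (22) and (23) by dominated convergence. Hence, uniformly in $j\ge1$ and $m$,

$$\mu_x^{*j}(m)=\frac{e^{-(m-jx)^2/2js^2}+o(1)}{\sqrt{2\pi js^2}} .\tag{28}$$

### C. One or few droplets

In cases i) and ii) we have $\nu\ge M/(\ln M)^C$. Thus $b=M^{1-\eta+o(1)}$, $N\le\nu^{1+\kappa}$ and $M\bar q\to0$.

Let $G_j$ be the $j$-fold convolution of the restriction of $q$ to $n>b$. The probability of a total $N$ with exactly $j$ droplets is

$$\binom Mj(1-\bar q)^{M-j}\,\langle G_j(N-S)\rangle ,\tag{29}$$

where $S$ is the total of $M-j$ urns conditioned to be fluid. Only $j\le N/b$ can contribute, so the prefactor is $\simeq M^j/j!$ uniformly.

By Eq. (21), $S$ has mean $M\rho_c+O(M^{1-c})$ and variance at most $CMb$, and its terms are bounded by $b$. Bernstein's inequality shows that, for a small enough $c$,

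$$X'\equiv N-S=X+O(M^{1-c})\tag{30}$$

outside an event of probability $e^{-M^c}$. Since $G_j\le\bar q^{\,j}$, the exceptional events contribute at most $e^{-M^c}$ to $P$ in total. The main terms below exceed $e^{-(\ln M)^C}$, so we may assume Eq. (30). In particular $j\ge1$.

The sum defining $G_j(X')$ has at most $N^{j-1}$ terms, and $\sum_in_i^z\ge X'^zj^{1-z}$ in each of them. Equation (20) gives

$$\frac{M^j}{j!}G_j(X')\le\frac{(CMNb^{-k})^j}{j!\,N}\,\exp\left(-y_{X'}\,j^{1-z}\right).\tag{31}$$

*Case i).* By Eq. (13), the term $j=1$ is $Mq(X')\simeq Mf(X)$, which is at least $cM^{-1-3(k-2)/2}$. By Eq. (31), the terms $j\ge2$ sum to at most $M^{-1-2(k-2)+2k\eta+o(1)}$. This is negligible, which proves i).

*Case ii).* Now $\ln\nu\simeq\ln M$ and $J\ge c$. We have $CMNb^{-k}\le e^{-(z-1)Y/2}$ and $y_{X'}\ge J^zY/2$. The right side of Eq. (31) is therefore at most

$$\frac1{j!\,N}\,e^{-JY\psi(j/J)/2}.$$

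On the other hand, Eq. (8) gives $W_{\lceil J\rceil}\ge N^{-1}e^{-CJY}$, with $C$ independent of $K_0$ and $\eta$. Since $\psi$ diverges at zero and at infinity, the terms outside the window of Eq. (7) are negligible for large $K_0$. We fix $K_0$, then $K$, and finally $\eta$.

Inside the window we apply Sec. IV B with $x=X/j$, so that

$$y=Yr^{-z},\qquad s=\frac{\ell\,r^{z/2-1}}{\sqrt{z(z-1)Y}} .$$

Both $\lambda(X'-X)$ and $(X'-X)/s$ tend to zero. Equation (28) gives

$$G_j(X')=Z(x)^j\,e^{-\lambda(X'-X)}\,\mu_x^{*j}(X')\simeq\frac{Z(x)^j}{\sqrt{2\pi js^2}} .$$

The error in Eq. (25) does not accumulate, because $jy^{-3/2}=O(Y^{-1/4})$. Substitution gives $M^jG_j(X')/j!\simeq W_j$, uniformly in the window. This proves Eq. (7) and the law of the number of droplets.

Finally, given $j\ge2$ and $X'$, a specified droplet has law $\mu_x(n)\,\mu_x^{*(j-1)}(X'-n)/\mu_x^{*j}(X')\le C\mu_x(n)$. By Eq. (23), the probability that some droplet differs from $x$ by more than $\varepsilon x$ is at most $Cje^{-\varepsilon/\beta}$. This tends to zero, which completes ii).

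### D. Many droplets

In case iii) we split $Q(\lambda)=\sum_nq(n)e^{\lambda n}$ into its fluid and droplet parts, $Q=Q_f+Q_d$. Take $\lambda=\lambda(x)$ with $y=Y+O(1)$. Since $\lambda b=O(\nu^{-c})$, Eq. (21) gives

$$Q_f=1+\lambda\rho_c+O(\nu^{-1-c}),\qquad Q_f'=\rho_c+O(\nu^{-c}).$$

Equations (24) and (25) give

$$Q_d=\frac\delta\ell\,e^{(z-1)(y-Y)+z/2}\,[1+O(1/Y)],\qquad Q_d'=xQ_d .$$

The saddle-point equation $Q'=\rho Q$ becomes $xQ_d=\delta+O(\nu^{-c})$. Since $x=\ell\,(y/Y)^{1/z}$, continuity provides a solution, with

$$y=Y-\frac z{2(z-1)}+O(1/Y).$$

At this point

$$\lambda=\frac{zY+O(1/Y)}{\ell},\qquad Q_d=\frac\delta\ell\,[1+O(1/Y)].\tag{32}$$

Therefore $I_t=\lambda\rho-\ln Q=\lambda\delta-Q_d+O(\nu^{-1-c})$, which is Eq. (10).

Consider now the tilted law $q(n)e^{\lambda n}/Q$, whose mean is $\rho$. If $\tilde P$ is the law of the total of $M$ such urns, then exactly $P(N,M,t)=e^{-MI_t}\tilde P(N)$.

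The fluid contributes $O(b)$ and $O(b^2)$ to the second and third moments. The droplets dominate both, so that $m_2\simeq\delta\ell$ and $m_3\simeq\delta\ell^2$. The characteristic function satisfies $|\phi|\le1-(Q_d/Q)(1-|\hat\mu_x|)$. Since $MQ_d/Q\simeq J$, Eq. (27) gives

$$|\phi(\omega)|^M\le\exp[-cJ\min(s^2\omega^2,1)].$$

We apply Eq. (26) to $M$ terms, splitting the integral at $\omega=1/s$ and recalling that $s^2$ is of order $\ell^2/Y$. Its right side is at most

$$C\left[J^{-1/2}+\sqrt Y\,e^{-cJ/Y}+\ell\sqrt J\,e^{-cJ}\right].\tag{33}$$

This vanishes, because $J>Y^{5/4}$ and $\ell\le e^{CY}$. Hence $\tilde P(N)\simeq(2\pi X\ell)^{-1/2}$, which proves Eq. (9).

Under the tilted law, the number of droplets is binomial with mean $\simeq J$. So is the number of urns within $\varepsilon\ell$ of $\ell$, for any fixed small $\varepsilon$. By Chernoff's bound, either number differs from $J$ by more than $\varepsilon J$ with probability at most $2e^{-cJ}$. Conditioning on the total multiplies this by at most $C\ell\sqrt J$, and the product still vanishes. Since tilting does not change the law conditioned on $N$, iii) is proved.

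## V. Some peculiarities of the developing distribution

### A. A cascade of singularities

Let $t=\tau M^z/\ln M$, with $\tau$ and $\delta$ fixed. Equations (6)–(8) give

$$
-\lim_{M\to\infty}\frac{\ln P}{\ln M}
=1+\min_{j\ge1}\left[(k-2)\,j+\frac{(\rho-\rho_c)^z}{z^2\tau\,j^{z-1}}\right].\tag{34}
$$

This function of $\rho$ has a corner wherever the minimizing $j$ changes, so it has infinitely many singular points. Its slope drops at each of them. The function is thus not convex, and a Legendre transform cannot produce it.

At fixed $N$, the typical number of droplets changes from $j+1$ to $j$ at the observation time

$$t_j\simeq\frac{j^{1-z}-(j+1)^{1-z}}{z^2(k-2)}\;\frac{X^z}{\ln M}.\tag{35}$$

Indeed, Eq. (8) gives

$$
\ln\frac{W_{j+1}}{W_j}=(z-1)Y\left[(J/J_j)^z-1\right]+O(1),\qquad
J_j^z=\frac{z-1}{j^{1-z}-(j+1)^{1-z}} .
$$

Each transition has a relative width of order $1/\ln M$. It is of first order, since the share of the excess held by the fullest urn jumps from $1/(j+1)$ to $1/j$. The single condensate takes over at $t_1$. For $k=3$ and $z=5$, this is $t_1\simeq3X^5/(80\ln M)$.

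Equation (8) also shows where the steps merge. In the window of Eq. (7), $\psi''$ is bounded below and $\psi'(1)=0$. The terms of $\ln W_j$ other than $-JY\psi$ change by $O(1)$ when $j$ changes by one. For $J/Y\to0$, the number of droplets is therefore locked to the integers adjacent to $J$. For $J/Y\to\alpha\in(0,\infty)$, expanding about $r=1$ gives a discrete Gaussian law:

$$W_j\propto\exp\left[\frac z2(j-J)-\frac{z(z-1)}{2\alpha}(j-J)^2+o(1)\right],\qquad j-J=O(1).$$

The steps thus emerge from the droplet gas at times of order $M^z/(\ln M)^{z+1}$.

### B. Kinetic giant response

In the stationary state, changing the exponent $k$ of one urn can alter the probability of a condensed fluctuation drastically [2,16]. During the evolution, a giant response occurs even for a perturbation that leaves the stationary state untouched.

Multiply both rates of one urn by $D>1$, so that its law becomes $p(n,Dt)$. Call its generating function $Q_D$, and let $P_D$ be the new law of the total. We work in case iii) and tilt all urns by the $\lambda$ of Eq. (32).

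Section IV B applies to the fast urn, with $D^{1/z}\nu$ in place of $\nu$. By Eq. (24), this tilt corresponds to $y\simeq D^{1/(z-1)}Y$. By Eq. (25), the droplet part of $Q_D$ is $\nu^{1-k+o(1)}e^{(z-1)y}$, while its fluid part tends to one.

The tilted occupation of the fast urn is $O(\ell)$ in probability. This is negligible compared with the width $\ell\sqrt J$ in the local limit theorem for the other $M-1$ urns. Hence $P_D/P\simeq Q_D/Q$, that is,

$$\frac{P_D}{P}\simeq1+\nu^{\chi+o(1)},\qquad\chi=(k-2)D^{1/(z-1)}-(k-1).\tag{36}$$

The ratio tends to one below the threshold

$$D_c=\left(\frac{k-1}{k-2}\right)^{z-1},$$

and diverges as a power of $t$ above it. For $k=3$ and $z=5$, the threshold is $D_c=16$.

### C. Role of the kinetics

The condition $z>1$ is necessary for the cascade. In Sec. IV A it was used only for Eq. (14), so Eqs. (13), (20) and (21) hold also for $0<z\le1$.

Take such a $z$, with $\nu\ge M/(\ln M)^C$ for any fixed $C$. Now $\sum_in_i^z\ge X'^z$, and Eq. (31) holds with $e^{-y_{X'}}$ as its last factor. The terms $j\ge2$ are then smaller than the term $j=1$ by a factor at most $M^{-(k-2)+2k\eta+o(1)}$. Equation (6) and the single condensate persist throughout this range, which for $z>1$ contains the whole cascade. Two systems with the same stationary distribution can therefore build the same fluctuation in qualitatively different ways.

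## VI. Summary and conclusions

We have determined the time-dependent probability of a supercritical fluctuation in the urn model on all large time scales. A fluctuation observed early is a gas of droplets, each larger than the front $\nu(t)$ by a logarithmic factor, and its rate function is asymptotically linear. At later observation times the droplets are fewer and their number becomes locked to integers. A sequence of first-order transitions then leads to the single condensate of the stationary state. In the first stage, speeding up one urn beyond a sharp threshold changes the probability by a diverging factor.

The expansion parameter is $1/\ln\nu$, so the steps should be expected to look rounded in small systems. We have kept $\rho-\rho_c$ away from zero and have relied on the independence of the urns. The crossover to typical fluctuations, and the fate of the cascade when urns also exchange particles with each other, remain open.

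## References

[1] H. Touchette, Phys. Rep. **478**, 1 (2009).

[2] F. Corberi and A. Sarracino, *Probability distributions with singularities*, Entropy **21**, 312 (2019); arXiv:1903.09547.

[3] P. Bialas, Z. Burda and D. Johnston, Nucl. Phys. B **493**, 505 (1997).

[4] M. R. Evans, S. N. Majumdar and R. K. P. Zia, J. Stat. Phys. **123**, 357 (2006).

[5] D. Denisov, A. B. Dieker and V. Shneer, Ann. Probab. **36**, 1946 (2008).

[6] Q. Berger, M. Birkner and L. Yuan, arXiv:2303.12505.

[7] F. Corberi, *Development and regression of a large fluctuation*, Phys. Rev. E **95**, 032136 (2017); arXiv:1703.02822.

[8] F. Corberi, O. Mazzarisi and A. Gambassi, arXiv:1905.08536 and arXiv:1907.12618.

[9] C. Godrèche and J. M. Luck, Eur. Phys. J. B **23**, 473 (2001).

[10] D. A. Kessler and E. Barkai, Phys. Rev. Lett. **105**, 120602 (2010).

[11] K. S. Alexander, Electron. J. Probab. **16**, 1 (2011); arXiv:0912.4550.

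[12] Y. Schwarzkopf, M. R. Evans and D. Mukamel, J. Phys. A **41**, 205001 (2008); arXiv:0801.4501.

[13] C. Kerriou and P. Mörters, arXiv:2206.14627.

[14] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954).

[15] V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975).

[16] F. Corberi, J. Phys. A **48**, 465003 (2015); arXiv:1505.01025.
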